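# The exact wave front set of the long-range resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=p_0+V$ be a Schrödinger type operator in the momentum representation. We determine the wave front set of the kernel of $(H-\lambda-i0)^{-1}$ exactly, and also its $H^s$ wave front set for every real $s$. The answer is expressed through the supports of the scattering matrix and of the two wave matrices. It holds under a Dini condition on $V$, which is weaker than any power decay. A sharp upper bound holds with no rate of decay at all. The formula contains two "half-shell" components missing from the bound stated in Nakamura's *Microlocal resolvent estimates, revisited*. For Schrödinger operators satisfying the Dini condition, we show that they are present whenever the potential is non-zero.

## 1. Introduction

### 1.1 Setting

Let $M$ be a manifold of dimension $d\ge1$ with a smooth positive density $m$. Let $p_0\in C^\infty(M;\mathbb R)$, $v=dp_0$ and $\Sigma=p_0^{-1}(\lambda)\neq\emptyset$. As in [N2], points of $T^*M$ are written $(x,\xi)$ with $\xi\in M$, and $x$ is quantized as $-D_\xi$.

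Let $H$ be self-adjoint on $L^2(M)$, with $H=p_0+V$ on $C_c^\infty(M)\subset D(H)$. Put $R(z)=(H-z)^{-1}$. We assume the following.

**(H1)** $v\ne0$ on $\Sigma$, the set $p_0^{-1}(I)$ is compact for a closed interval $I$ around $\lambda$, and $R(i)-(p_0-i)^{-1}$ is compact.

**(H2)** $V$ is a pseudodifferential operator. Its local symbols lie in $S^0_{1,0}$ and tend to $0$ as $|x|\to\infty$, locally uniformly in $\xi$.

**(H3)** There is a Hilbert space $X$, with $C_c^\infty$ dense in it and continuous inclusions $H^1_{\rm comp}\subset X\subset H^1_{\rm loc}\cap L^2$, such that:

- the limits $R^\pm=\lim_{\varepsilon\downarrow0}R(\lambda\pm i\varepsilon)$ exist weakly in $B(X,X^*)$;
- $(1-\tilde\chi)V\chi:H^{-n}_{\rm loc}\to X$ is continuous for all $n$, whenever $\chi,\tilde\chi\in C_c^\infty$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$.

These hypotheses cover both classes of examples in [N2], for $\lambda$ neither a critical value of $p_0$ nor an eigenvalue, with $X=H^1(M)$:

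- $M$ is compact and $V$ satisfies (H2). This includes discrete Schrödinger operators.
- $M=\mathbb R^d$, $p_0$ is an elliptic polynomial, and $V$ is, in position space, a symmetric differential operator of lower order whose coefficients are symbols of order $0$ tending to $0$.

In both cases the limits $R^\pm$ exist by Mourre theory [ABG, Ch. 7]. Indeed, the commutator of $V$ with the conjugate operator of [N1, §2] is compact, and the second commutator is bounded.

For the exact formula we add a Dini condition.

**(D)** Locally, $|\partial_x^\alpha\partial_\xi^\beta V|\le C_{\alpha\beta}\,\gamma(\langle x\rangle)\langle x\rangle^{-|\alpha|}$, where $\gamma$ is nonincreasing and $\int_1^\infty\gamma(r)\,dr/r<\infty$.

The assumption of [N2] is $\gamma(r)=r^{-\mu}$ with $\mu>0$. Condition (D) also allows $\gamma(r)=(\log(2+r))^{-1-\mu}$.

For an operator $K$, let $\mathrm{WF}'(K)$ be the set of $(x,\xi;y,\eta)$ such that $(x,\xi,-y,\eta)$ lies in the wave front set of its kernel. Define $\mathrm{WF}'_s(K)$ in the same way from the $H^s$ wave front set. Inside $\{(x,y)\ne0\}$, put

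$$
\begin{aligned}
\Delta&=\{(x,\xi;x,\xi)\},\\
\Lambda&=\text{closure of }\{(y+\tau v(\xi),\xi;y,\xi):\ \xi\in\Sigma,\ \tau>0,\ 0\notin[y,y+\tau v(\xi)]\},\\
\mathcal Q(Z)&=\{(\tau v(\xi),\xi;-\tau'v(\eta),\eta):\ (\xi,\eta)\in Z,\ \tau,\tau'\ge0\},&&Z\subset\Sigma\times\Sigma,\\
\mathcal E_+(Z)&=\{(\tau v(\xi),\xi;0,\eta):\ (\xi,\eta)\in Z,\ \tau>0\},&&Z\subset\Sigma\times M,\\
\mathcal E_-(Z)&=\{(0,\xi;-\tau v(\eta),\eta):\ (\eta,\xi)\in Z,\ \tau>0\},&&Z\subset\Sigma\times M.
\end{aligned}
$$

For $d\ge2$, $\Lambda$ is the whole forward flow-out, denoted $\Sigma_+(\lambda)$ in [N2]. We discuss only $R^+$, since $R^-=(R^+)^*$.

### 1.2 Previous results

Microlocal resolvent estimates for long-range potentials are due to Isozaki and Kitada [IK]. Related propagation and radial estimates for individual solutions appear in Melrose [Me], Dereziński–Skibsted [DS] and Wang [W].

For *classical short-range* perturbations of the Laplacian, much is known in position space. Hassell and Vasy [HV] describe the resolvent kernel by Legendre distributions. Lohr, Oltman, Sussman and Zou [LOSZ] give full expansions of perturbed plane waves.

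For general $p_0$, Nakamura proved an upper bound on $\mathrm{WF}'(R^+)$ when $\mu>1$ [N1, Thm 4.1]. For $\mu>0$ he showed that the scattering matrix is a Fourier integral operator [N3]. The main theorem of [N2] (we refer to the arXiv version) states that, for $\mu>0$,

$$
\mathrm{WF}'(R^+)\subset\Delta\cup\Lambda\cup\mathcal Q(\Sigma\times\Sigma).\tag{1}
$$

To my knowledge this is the strongest statement on this set in the literature. It needs a correction at points where $x=0$ or $y=0$. Section 3.3 of [N2] uses the estimate $f(H)\mathrm{Op}^h(a_2)=O(h^\infty)$, which can fail when $\operatorname{supp}a_2$ meets the zero section. The Isozaki–Kitada estimates deduced in [N2] are not affected.

### 1.3 New results

**Theorem A (no rate of decay).** Under (H1)–(H3),

$$
\Delta\cup\Lambda\ \subset\ \mathrm{WF}'(R^+)\ \subset\ \Delta\cup\Lambda\cup\mathcal Q(\Sigma\times\Sigma)\cup\mathcal E_+(\Sigma\times M)\cup\mathcal E_-(\Sigma\times M).
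$$

Give $\Sigma$ the density $m_\Sigma=m/|dp_0|$. The support of an operator means the support of its kernel.

**Theorem B (exact formula).** Assume (H1)–(H3) and (D).

(i) There are linear maps $F^\pm:C_c^\infty(M)\to L^2(\Sigma)$, the *wave matrices*, such that

$$
\lim_{\varepsilon\downarrow0}\frac\varepsilon\pi\int_M\chi\,|R(\lambda\pm i\varepsilon)f|^2\,dm=\int_\Sigma\chi\,|F^\pm f|^2\,dm_\Sigma\qquad(\chi,f\in C_c^\infty(M)).\tag{2}
$$

Each is unique up to multiplication by a unimodular function on $\Sigma$. There is a unique unitary $S$, the *scattering matrix*, with $SF^-=F^+$. The supports of $F^\pm$ and $S$ do not depend on the unimodular factors.

(ii) One has

$$
\boxed{\ \mathrm{WF}'(R^+)=\Lambda\cup\Delta\cup\mathcal Q(\operatorname{supp}S)\cup\mathcal E_+(\operatorname{supp}F^+)\cup\mathcal E_-(\operatorname{supp}F^-).\ }
$$

(iii) For every $s\in\mathbb R$, $\mathrm{WF}'_s(R^+)$ is the union of those components whose threshold is at most $s$:

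| component | $\Lambda$ | $\Delta$ | $\mathcal Q(\operatorname{supp}S)$ | $\mathcal E_\pm(\operatorname{supp}F^\pm)$ |
|---|---|---|---|---|
| threshold | $-(d+1)/2$ | $-d/2$ | $-1$ | $-1/2$ |

Part (i) is a fixed-energy version of standard long-range scattering theory. We prove it because we need it in this generality. The main new statements are (ii) and (iii).

**Corollary C.** Let $H=-\frac12\nabla^2+V(x)$ on $\mathbb R^d$, where $V\not\equiv0$ is real and satisfies (D). Suppose $\lambda>0$ is not an eigenvalue.

(a) The inclusion (1) fails.

(b) If $d\ge3$ and $V\in C_c^\infty$, the upper bound in Theorem A is an equality.

**Method.** We reduce $H-\lambda$ near all of $\Sigma$ to a unitary evolution equation on $\Sigma$. This is a global form of the factorization used in Agmon's and Hörmander's long-range theory [Hö, Ch. 30]. The reduction gives an exact formula for $R^+$, which we test in Hilbert–Schmidt norm; the semiclassical test is taken from [N2]. Lemma 3 uses Combes–Thomas weights [CT], and Lemma 4 adapts the time-dependent method of [DG, Ch. 3]. We use the standard, parameter-dependent and semiclassical calculi freely [Hö, Sh, Z].

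## 2. A normal form

Put $P=H-\lambda$. By (H3), $P$ maps $C_c^\infty$ to $X$, so it acts on $X^*$ by duality. For $f\in C_c^\infty$ we have $PR^\pm f=R^\pm Pf=f$.

Interpolation between derivatives upgrades (H2) to $\partial_x^\alpha\partial_\xi^\beta V=o(\langle x\rangle^{-|\alpha|})$. Under (D) we may assume $\gamma(r)\ge1/r$, and we may replace $\gamma(r)$ by $\gamma(cr)$.

Let $\Psi_c^0$ denote the pseudodifferential operators of order $0$ with compactly supported kernel. Call $T$ *regularizing* if it has a smooth kernel and maps $X^*$ continuously to smooth functions supported in a fixed compact set. Then $T^*:H^{-n}_{\rm loc}\to X$ for all $n$.

By (H3), $CP(1-\chi)$ is regularizing if $C\in\Psi^0_c$ and $\chi\in C_c^\infty$ equals $1$ near both projections of $\operatorname{supp}C$. Since $P$ is elliptic off $\Sigma$, the parametrix construction gives:

**(E)** If $C\in\Psi_c^0$ is smoothing near $\Sigma$, then $C=QP+T$. Here $T$ is regularizing, and $Q\in\Psi_c^0$ is smoothing near $\Sigma$ and supported close to $\operatorname{supp}C$.

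Identify a relatively compact collar $N$ of $\Sigma$ with a neighbourhood of $\{0\}\times\Sigma$ in $Y=\mathbb R_\rho\times\Sigma_\omega$, so that $\rho=p_0-\lambda$. After conjugating by a positive function, equal to $1$ on $\Sigma$ and outside a compact set, we may assume $m=d\rho\,dm_\Sigma$ on $N$. Write covectors as $x=(r,k)$ with $k\in T^*_\omega\Sigma$. Then $v=(1,0)$.

We identify a function on $Y$ with its partial Fourier transform
$$u(r)=(2\pi)^{-1/2}\int e^{ir\rho}u(\rho,\cdot)\,d\rho .$$
Thus $\rho$ acts as $D_r$. The norm of $H^n(Y)$ is $\|(1+r^2+|D_\omega|^2)^{n/2}u\|_{L^2}$, and $H^\infty(Y)=\bigcap_nH^n(Y)$.

Let $\mathcal A^j$ be the class of parameter-dependent operators $B(r)$ of order $j$ on $\Sigma$. Their local symbols satisfy $|\partial_{r,k}^\alpha\partial_\omega^\beta b|\lesssim\langle r,k\rangle^{j-|\alpha|}$. Off the diagonal, their kernels are smooth and Schwartz in $r$. Such a family defines a pseudodifferential operator of order $j$ on $Y$.

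**Lemma 1.** There exist a self-adjoint $B\in\mathcal A^0$, operators $A,E\in\Psi_c^0$ supported in $N\times N$, and a regularizing $T$ with range supported in $N$, such that

$$
LA=E^*P+T,\qquad L:=D_r+B(r).\tag{3}
$$

Near $\Sigma$, the operators $AE-1$ and $EA-1$ are smoothing, and the symbols of $A$ and $E$ tend to $1$ as $|x|\to\infty$. The symbols of $B$ tend to $0$ as $|(r,k)|\to\infty$. If $V$ satisfies (D), so does $B$.

*Proof.* Let $V_0$ be a real principal symbol of $V$. We work over a smaller collar $N'$ and for large $|x|$.

The function $\rho+V_0$ has a unique zero $\rho=-b_0(x,\omega)$. Differentiating $b_0=V_0(x,-b_0,\omega)$ shows that $b_0$ is a symbol of order $0$ with the same decay as $V_0$. Every real symbol $q$ of order $j$ can be divided:
$$
q=q_0+(\rho+b_0)q_1,\qquad q_0=q|_{\rho=-b_0},\qquad q_1=\int_0^1(\partial_\rho q)(x,-b_0+\theta(\rho+b_0),\omega)\,d\theta .
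$$
Both $q_0$ and $q_1$ are real of order $j$, and $q_0$ is independent of $\rho$. In particular $\rho+V_0=(\rho+b_0)e_0^{-2}$, where $e_0\to1$.

Choose $E_0$ with principal symbol $e_0$, and a self-adjoint $B\in\mathcal A^0$ with principal symbol $b_0$. Then $E_0^*PE_0-L$ has order $-1$ on $N'$.

Suppose this difference has order $-j$, $j\ge1$. It is symmetric, so it has a real principal symbol $q$. Replace $E_0$ by $E_0(1-\frac12\mathrm{Op}(q_1))$, and add to $B$ a self-adjoint element of $\mathcal A^{-j}$ with principal symbol $q_0$. The order drops to $-j-1$. After asymptotic summation, $E_0^*PE_0-L$ is smoothing on $N'$.

We may take all kernels supported close to the diagonal. For $B$, multiply the kernel by an even real cutoff in $\rho-\rho'$; this changes $B$ by an element of $\mathcal A^{-\infty}$.

Let $A_0$ be a parametrix of $E_0$ on $N'$, and let $\psi\in C_c^\infty(N')$ equal $1$ near $\Sigma$. Put $A=\psi A_0$. Up to a regularizing operator, $LA-\psi E_0^*P$ is an element of $\Psi_c^0$ that is smoothing near $\Sigma$. By (E), $LA-\psi E_0^*P=Q_0P+T$. Take $E=(\psi E_0^*+Q_0)^*$. ∎

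In particular, $\|B(r)\|\to0$ as $|r|\to\infty$.

## 3. The evolution on $\Sigma$

Let $U(r,r')$ be the unitary propagator on $L^2(\Sigma)$, defined by $\partial_rU=-iB(r)U$ and $U(r',r')=1$. The operators $[\langle D_\omega\rangle^n,B(r)]$ are uniformly of order $n-1$. Induction and duality therefore give

$$
\|U(r,r')\|_{H^n\to H^n}\lesssim\langle r-r'\rangle^{|n|},\qquad n\in\mathbb Z.\tag{4}
$$

A family of operators depending on $h\downarrow0$ is *negligible* if it is $O(h^\infty)$ between all Sobolev spaces. Below, $a_h$ and $a_h'$ denote compactly microlocalized semiclassical operators of order $0$ on $\Sigma$, and $a$ is the principal symbol of $a_h$.

**Lemma 2.** Let $J$ be a compact interval, and let $a_h$ be microsupported in an open set $O\subset T^*\Sigma$. Suppose that $0\notin J$, or that $\overline O$ misses the zero section. Then, for small $h$ and uniformly for $hr,hr'\in J$, the operator $U(r,r')a_hU(r',r)$ is semiclassical modulo a negligible term. Its microsupport lies in $O$, and its principal symbol is $a+o(1)$.

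*Proof.* Take a self-adjoint $c_h$, compactly microsupported in $O$ and microlocally equal to $1$ near the microsupport of $a_h$. Under either hypothesis, $B_c(t)=c_hB(t/h)c_h$ is a semiclassical operator for $t\in J$, and its symbol tends to $0$ in $C^\infty$ as $h\to0$.

Apply Egorov's theorem to $hD_t+B_c(t)$ on $J$. The classical flow is $o(1)$-close to the identity. So the evolved operator $a_h(t)$ has principal symbol $a+o(1)$ and stays microsupported where $c_h=1$. Hence $[B-B_c,a_h(t)]$ is negligible. Duhamel's formula and (4) finish the proof. ∎

For the rest of this section assume (D).

**Lemma 3.** Let $\chi_1,\chi_2\in C^\infty(\Sigma)$ have disjoint supports. Let $\ell_0$ be the distance from $0$ to the interval between $r$ and $r'$. Then for all $n$,
$$\|\chi_1U(r,r')\chi_2\|_{HS}\le C_n\langle\ell_0\rangle^{-n}.$$

*Proof.* Choose a smooth $g$ with $0\le g\le1$, $g=1$ on $\operatorname{supp}\chi_1$, and $g=0$ on $\operatorname{supp}\chi_2$. The calculus gives $\|\mathrm{ad}_g^jB(s)\|\le C_j\gamma(|s|)|s|^{-j}$ for $|s|\ge1$.

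*Operator norm.* By adjoints and reflection we may suppose $r\ge r'\ge\ell$, with $\ell$ large. Put $\tau=n\log\ell$. Use Taylor's formula in $\tau$ with remainder of order $n+2$. Since $e^\tau\le s^n$ for $s\ge\ell$, we get
$$
\|e^{\tau g}B(s)e^{-\tau g}-B(s)\|\le C_1\tau\gamma(s)/s+C_n'\tau^{n+2}s^{-2}.
$$
For large $\ell$, the integral of the right side over $[\ell,\infty)$ is at most $\tau/2$. Gronwall's inequality gives $\|e^{\tau g}U(r,r')e^{-\tau g}\|\le e^{\tau/2}$. Hence $\|\chi_1U\chi_2\|\lesssim e^{-\tau/2}=\ell^{-n/2}$. This proves the claimed bound in operator norm.

*Trace norm for $|r|,|r'|\le\ell$.* We have $\chi_1U\chi_2=\chi_1(\mathrm{ad}_g^dU)\chi_2$. By Duhamel's formula, $\mathrm{ad}_g^dU$ is a sum of iterated integrals of products of propagators and factors $\mathrm{ad}_g^{j_i}B$, with $\sum j_i=d$. By (4) it maps $L^2$ to $H^d$ with norm $O(\ell^c)$, for some $c>0$. Since $\dim\Sigma=d-1$, the trace norm of $\chi_1U\chi_2$ is $O(\ell^c)$.

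*General case.* Given $\ell\ge1$, cut the interval at $\pm\ell$ and write $U(r,r')=U_3U_2U_1$. Here $U_2$ propagates within $[-\ell,\ell]$, the other two factors propagate outside it, and any factor may be the identity.

Choose $\chi'=1$ near $\operatorname{supp}\chi_1$ and $\chi''=1$ near $\operatorname{supp}\chi'$, with $\operatorname{supp}\chi''\cap\operatorname{supp}\chi_2=\emptyset$. Then
$$
\chi_1U\chi_2=[\chi_1U_3(1-\chi')]U_2U_1\chi_2+\chi_1U_3[\chi'U_2(1-\chi'')]U_1\chi_2+\chi_1U_3\chi'U_2[\chi''U_1\chi_2].
$$
The outer terms have norm $O(\ell^{-3c})$, and the middle term has trace norm $O(\ell^c)$. So the $j$-th singular value satisfies $\mu_j\lesssim\ell^{-3c}+\ell^c/j$. Taking $\ell=j^{1/(4c)}$ gives $\mu_j\lesssim j^{-3/4}$, uniformly in $r,r'$. Finally,
$$\sum\mu_j^2\le\mu_1^{1/2}\sum\mu_j^{3/2}\lesssim\mu_1^{1/2},$$
and $\mu_1$ was estimated in the first step. ∎

**Lemma 4.** There is a real function $\phi(r,\omega)$, defined for large $|r|$, such that $r^{-1}d_\omega\phi$ is bounded in $C^\infty$ and tends uniformly to $0$, and such that
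$$W_\pm=\operatorname*{s-lim}_{r\to\pm\infty}U(0,r)e^{-i\phi(r)}$$
exist and are unitary.

*Proof.* We treat $r>0$. Patch the real parts of the full local symbols of $B(r)$ into a function $b$ on $\mathbb R\times T^*\Sigma$. The family $B(r)/\gamma(r)$ is self-adjoint and satisfies the estimates of order $0$ in $(k,\omega)$. Hence each local symbol of $B$ differs from $b$ by a term $e$ with

$$
|\partial_k^\alpha\partial_\omega^\beta e|\lesssim\gamma(r)\langle r,k\rangle^{-1-|\alpha|}.\tag{5}
$$

We solve $\partial_r\phi=b(r,d_\omega\phi,\omega)$ with $\phi(r_0)=0$. Put $\sigma=\log r$, $q=k/r$ and $\hat b(\sigma,q,\omega)=b(r,rq,\omega)$. The characteristics satisfy
$$
\frac{d\omega}{d\sigma}=-\partial_q\hat b,\qquad \frac{dq}{d\sigma}=-q+\partial_\omega\hat b,\qquad q(\log r_0)=0.
$$
All $(q,\omega)$-derivatives of $\hat b$ are $O(\gamma(e^\sigma))$, which is integrable in $\sigma$. The term $-q$ is linear and damping. So $q\to0$ uniformly, and Gronwall's inequality bounds all derivatives of $(q,\omega)$ in the initial point, uniformly in $\sigma$. For large $r_0$, the map from the initial point to $\omega(\sigma)$ is uniformly $C^1$-close to the identity. The method of characteristics now gives $\phi$ on $[r_0,\infty)$ with the stated bounds.

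The propagator $\hat U(r,r')=e^{i\phi(r)}U(r,r')e^{-i\phi(r')}$ has generator $\hat B=e^{i\phi}Be^{-i\phi}-\partial_r\phi$. We claim that $(r/\gamma(r))\hat B(r)$ is a bounded family of pseudodifferential operators of order $1$.

Off the diagonal, the kernel of $\hat B$ is $O(r^{-\infty})$ in $C^\infty$. In a chart, write $\phi(r,\omega)-\phi(r,\omega')=\Phi\cdot(\omega-\omega')$, with $\Phi/r$ bounded in $C^\infty$. Conjugation replaces $k$ by $k+\Phi$ in the amplitude, and this preserves the parameter-dependent estimates. Reducing the amplitude to a symbol, we find that $\hat B$ has symbol
$$
b(r,k+d_\omega\phi,\omega)-b(r,d_\omega\phi,\omega)
$$
plus a term satisfying (5). Its $\partial_k^\alpha\partial_\omega^\beta$ derivative is $O(\gamma(r)r^{-1}\langle k\rangle^{1-|\alpha|})$; for $\alpha=0$ use the mean value theorem. This proves the claim.

Thus $\|\hat B\|_{H^1\to L^2}$ and $\|[\langle D_\omega\rangle,\hat B]\|_{H^1\to L^2}$ are integrable in $r$. The second bound shows that $\hat U$ is uniformly bounded on $H^1$. The first then shows that $\hat U(r,r_0)g$ and $\hat U(r_0,r)g$ converge in $L^2$ for $g\in H^1$. So these unitaries and their adjoints both converge strongly, and the limit is unitary. ∎

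Put $\Omega_\pm(r)=U(r,0)W_\pm$. Letting $r'\to\pm\infty$ in Lemma 3 gives, for $\chi_1,\chi_2$ with disjoint supports,

$$
\|\chi_1\Omega_\pm(r)\chi_2\|_{HS}=\begin{cases}O(1),&r\in\mathbb R,\\ O(\langle r\rangle^{-\infty}),&\pm r\ge0.\end{cases}\tag{6}
$$

Also, for $g\in L^2(\Sigma)$, uniformly for $\pm hr$ in compact subsets of $(0,\infty)$,

$$
a_h\Omega_\pm(r)g-\Omega_\pm(r)\big(a|_{k=0}\,g\big)\to0\qquad(h\to0).\tag{7}
$$

Indeed, we may take $g$ smooth and replace $\Omega_\pm(r)$ by $e^{-i\phi(r)}$. Then $a_h(e^{-i\phi}g)=e^{-i\phi}a(h\,d_\omega\phi,\omega)g+O(h)$, and $h\,d_\omega\phi\to0$.

## 4. The structure of the resolvent

Condition (D) is not needed in this section until the proof of Theorem B(i).

Let $G^+=G$ be the operator with kernel $i1_{r>r'}U(r,r')$, and let $G^-=G^*$. Put
$$
\Gamma_\pm g=\int_{\pm r>0}U(0,r)g(r)\,dr,\qquad\Gamma=\Gamma_++\Gamma_-,\qquad \tilde F^\pm=\Gamma(E^*+TR^\pm).
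$$
The operators $\Gamma_\pm$ map $H^1(Y)$ to $L^2(\Sigma)$. By (4), they also map $H^\infty(Y)$ to $C^\infty(\Sigma)$. So $\tilde F^\pm:X\to L^2(\Sigma)$ is bounded. By (3) and integration in $r$,

$$
\tilde F^\pm Pf=\Gamma LAf=0\qquad(f\in C_c^\infty).\tag{8}
$$

We can write

$$
G=i\Gamma_+^*\Gamma+G_1=i\Gamma^*\Gamma_-+G_2.\tag{9}
$$

The kernels of $G_1$ and $G_2$ take the values $0$ and $\pm iU(r,r')$. They are supported in $|r|\le|r'|$ and $|r|\ge|r'|$ respectively. By (4), $G_1$ and $G_2^*$ preserve $H^\infty(Y)$.

**Lemma 5.** Let $f\in C_c^\infty$ and $u_\varepsilon=R(\lambda\pm i\varepsilon)f$. Then $AR^\pm f=G^\pm(E^*+TR^\pm)f$. Moreover, if $\chi\in C_c^\infty(M)$ or $\chi=1$, then

$$
\varepsilon\int_M\chi|u_\varepsilon|^2=\varepsilon\int_0^\infty e^{-2\varepsilon r}\int_\Sigma\chi\,|U(\pm r,0)\tilde F^\pm f|^2\,dm_\Sigma\,dr+o(1).\tag{10}
$$

*Proof.* Take the sign $+$. Since $\varepsilon\|u_\varepsilon\|^2=|\operatorname{Im}\langle u_\varepsilon,f\rangle|$, the family $\sqrt\varepsilon u_\varepsilon$ is bounded in $L^2$. It tends to $0$ in $X^*$, hence weakly in $L^2$.

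Let $\vartheta\in C_c^\infty(\mathbb R;[0,1])$ be supported in $I$ and equal to $1$ near $\lambda$. Then $(1-\vartheta(H))u_\varepsilon$ is bounded, and $\vartheta(H)-\vartheta(p_0)$ is compact. So $\sqrt\varepsilon(1-\vartheta(p_0))u_\varepsilon\to0$ in norm.

Let $C=E^*-A$ or $C=\chi-A^*(\chi|_\Sigma)A$. Over $\Sigma$ the symbol of $C$ tends to $0$ as $|x|\to\infty$. Hence the essential norm of $C\vartheta(p_0)$ is arbitrarily small when $\vartheta$ has small support. It follows that

$$
\sqrt\varepsilon\,\|Cu_\varepsilon\|\to0.\tag{11}
$$

By (3),
$$(L-i\varepsilon)Au_\varepsilon=g_\varepsilon+e_\varepsilon,\qquad g_\varepsilon=E^*f+Tu_\varepsilon,\qquad e_\varepsilon=i\varepsilon(E^*-A)u_\varepsilon .$$
Here $\|e_\varepsilon\|=o(\sqrt\varepsilon)$ by (11). Since $T$ is regularizing, $g_\varepsilon\to g=(E^*+TR^+)f$ in $H^1(Y)\subset L^1(\mathbb R;L^2(\Sigma))$.

The kernel of $(L-i\varepsilon)^{-1}$ is $i1_{r>r'}e^{-\varepsilon(r-r')}U(r,r')$. Thus $(L-i\varepsilon)^{-1}e_\varepsilon$ is $o(1)$ in $L^\infty(\mathbb R;L^2(\Sigma))$ and $o(\varepsilon^{-1/2})$ in $L^2(Y)$.

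The first of these bounds gives $AR^+f=Gg$. The second, with Minkowski's inequality and dominated convergence in $r'$, gives
$$
\sqrt\varepsilon\,\big\|Au_\varepsilon-i1_{r>0}e^{-\varepsilon r}U(r,0)\Gamma g\big\|_{L^2(Y)}\to0 .
$$
Together with (11) this proves (10). ∎

**Lemma 6.** Let $\zeta\in C_c^\infty(M)$ be real and equal to $1$ on $N$. Then

$$
\zeta R^+\zeta=Q\zeta+EGE^*+iE\Gamma_+^*(\tilde S-1)\Gamma_-E^*+E\Gamma_+^*K_1+K_2\Gamma_-E^*+K_3,\tag{12}
$$
$$
\tilde F^+\zeta=(\Gamma_++\tilde S\Gamma_-)E^*+K_4,\qquad \tilde F^-\zeta=(\Gamma_-+\tilde S'\Gamma_+)E^*+K_5,\tag{13}
$$
$$
\zeta R^+\zeta=iE\Gamma_+^*\tilde F^+\zeta+EG_1E^*+Q\zeta+K_6.\tag{14}
$$

Here $Q\in\Psi_c^0$. The operators $\tilde S-1$, $\tilde S'-1$ and $K_1,\dots,K_5$ have smooth compactly supported kernels, and $K_6:H^1_{\rm loc}\to C_c^\infty$ is continuous.

*Proof.* By (E), $\zeta=EA+QP+T'$ with $T'$ regularizing. Lemma 5 then gives

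$$
\zeta R^\pm=EG^\pm(E^*+TR^\pm)+Q+T'R^\pm.\tag{15}
$$

With the first identity in (9), this proves (14). The adjoint of (15) for the sign $-$ is
$$R^+\zeta=(E+R^+T^*)GE^*+Q^*+R^+T'^*.$$
Hence, modulo smooth compactly supported kernels,
$$TR^+\zeta\equiv T_1GE^*,\qquad T'R^+\zeta\equiv T_2GE^*,$$
where $T_1=T(E+R^+T^*)$ and $T_2=T'(E+R^+T^*)$ also have smooth compactly supported kernels.

Insert these into (15) and into the definition of $\tilde F^+$. Use the first identity in (9) for each $G$ standing to the left of a smooth kernel, and the second for each $G$ standing to the right. This gives (12) and the first formula in (13), with $\tilde S=1+i\Gamma T_1\Gamma^*$. The formula for $\tilde F^-$ follows by interchanging the signs. ∎

Let $\kappa(\rho)$ denote a cutoff with small support, equal to $1$ near $0$.

**Proof of Theorem B(i).** We first show that, for $g_\pm\in L^2(\Sigma)$,

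$$
E(\Gamma_+^*g_++\Gamma_-^*g_-)\in L^2\quad\Longrightarrow\quad g_+=g_-=0.\tag{16}
$$

Put $w=\Gamma_+^*g_++\Gamma_-^*g_-$. Since $\kappa(AE-1)$ is smoothing, $\kappa w\in L^2$. In the variable $r$, $\kappa$ acts by convolution with a Schwartz function of integral $1$. Since $\|B(r)\|\to0$, we have $\|w(r+s)-w(r)\|\to0$ as $|r|\to\infty$, for each $s$. So $\|(\kappa w)(r)\|\to\|g_\pm\|$ as $r\to\pm\infty$. This proves (16).

By (13) and (16), the adjoints of $\tilde F^\pm$ are injective, so $\tilde F^\pm$ have dense range. The norms $\|R(\lambda\pm i\varepsilon)f\|$ are equal, so (10) with $\chi=1$ gives $\|\tilde F^+f\|=\|\tilde F^-f\|$. Thus $\mathcal U\tilde F^-=\tilde F^+$ for a unique unitary $\mathcal U$.

By (13), $(\mathcal U-\tilde S)\Gamma_-E^*+(\mathcal U\tilde S'-1)\Gamma_+E^*$ is bounded on $L^2$. Applying (16) to its adjoint gives $\mathcal U=\tilde S$.

Now assume (D) and set

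$$
F^\pm=(2\pi)^{-1/2}W_\pm^*\tilde F^\pm,\qquad S=W_+^*\tilde SW_-.\tag{17}
$$

Then (2) follows from (10), because $e^{i\phi(r)}U(r,0)\to W_\pm^*$ strongly.

Any other solution of (2) has the form $uF^\pm$, where $u$ is an isometry with $u^*\chi u=\chi$ for all real $\chi\in C^\infty(\Sigma)$. Expanding the product gives $(\chi u-u\chi)^*(\chi u-u\chi)=0$. So $u$ commutes with all multiplication operators, and is multiplication by a unimodular function. Such factors do not change supports. ∎

## 5. Proofs of Theorems A and B(ii), (iii)

### 5.1 Testing kernels

A *tester* at $(x,\xi)$ is a compactly supported semiclassical operator of order $0$, microsupported in a small neighbourhood of $(x,\xi)$. The value $x=0$ is allowed.

Let $z=(x,\xi;y,\eta)$ with $(x,y)\ne0$, and let $A_1,A_2$ denote testers at $(x,\xi)$ and $(y,\eta)$. We use three notions.

- $K$ is $O(h^{-\sigma})$ *at* $z$ if $\|A_1KA_2\|_{HS}=O(h^{-\sigma})$ for all testers in some fixed neighbourhoods. Then $z\notin\mathrm{WF}'_s(K)$ for $s<-\sigma$.
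- $K$ is *negligible at* $z$ if the same holds with $O(h^\infty)$. Then $z\notin\mathrm{WF}'(K)$.
- $K$ is $\gtrsim h^{-\sigma}$ *at* $z$ if, in arbitrarily small neighbourhoods, there are testers with $\|A_1KA_2\|_{HS}\ge ch^{-\sigma}$ for all small $h$. Then $z\in\mathrm{WF}'_{-\sigma}(K)$.

The implications follow from the Littlewood–Paley description of $H^s$. Indeed, $A_1\otimes A_2^t$ is a tester on $M\times M$ away from the zero section, and microlocal $H^s$ regularity is equivalent to $\int_0^1h^{-2s}\|A_1KA_2\|_{HS}^2\,dh/h<\infty$ for all testers close enough to $z$.

A *tangential cutoff* is an operator $\Theta=\alpha(hr)a_h$ on $Y$, with $\alpha\in C_c^\infty(\mathbb R)$. We need two facts.

**(T1)** For $A_1$ close enough to $(x,\xi)$, the operator $A_1E(1-\Theta)$ is negligible in each of these cases:

- $x=(t,k)\ne0$, $\xi\in\Sigma$, $\alpha=1$ near $t$, and $a_h=1$ microlocally near $(k,\xi)$;
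- $x=0$, $\xi\in M$, $\alpha=1$ near $0$, and $a_h=1$ microlocally near the whole zero section.

This holds because the product of $E$ with a semiclassical operator microsupported off the zero section is again semiclassical, with no larger microsupport. Apply this to $A_1E$ in the first case and to $E(1-\Theta)$ in the second. The adjoint statement holds for $E^*A_2$.

**(T2)** If $x\neq0$, $\xi\in\Sigma$, and $\Theta$ is located near $(x,\xi)$, then $\kappa\Theta A$ is a tester and $\kappa\Theta AE-\kappa\Theta$ is negligible. Moreover $\|(1-\kappa)w\|\lesssim\|\partial_rw\|$, since $|1-\kappa(\rho)|\lesssim|\rho|$.

This gives a criterion for lower bounds when $x,y\ne0$ and $\xi,\eta\in\Sigma$. Let $K$ be an operator on $Y$, and let $K_h(r,r')$ be the kernel of $\Theta K\Theta'$. Then $EKE^*$ is $\gtrsim h^{-\sigma}$ at $z$ provided that, for arbitrarily small cutoffs,

$$
\|K_h\|\gtrsim h^{-\sigma},\qquad\|\partial_rK_h\|+\|\partial_{r'}K_h\|=o(h^{-\sigma})\qquad\text{in }L^2(\mathbb R^2;HS).\tag{18}
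$$

### 5.2 Estimates that do not use (D)

**Step 1: elliptic points.** Suppose $x\ne0$ and $\xi\notin\Sigma$. Apply (E) to a cutoff $\psi$ near $\xi$, to get $\psi R^+=Q_\psi+T_\psi R^+$. The last term is negligible at $z$, and $Q_\psi$ is elliptic of order $0$ near $\xi$. So $R^+$ is negligible at $z$ if $z\notin\Delta$. If $z\in\Delta$, it is both $O(h^{-d/2})$ and $\gtrsim h^{-d/2}$. The case $y\ne0$, $\eta\notin\Sigma$ follows by taking adjoints.

From now on we assume that $x\ne0$ implies $\xi\in\Sigma$, and that $y\ne0$ implies $\eta\in\Sigma$. Write $x=(t,k)$ and $y=(t',k')$, with both components zero for a zero covector. Take $\zeta=1$ near $\xi$ and $\eta$.

Call $z$ *radial* if $k=k'=0$ and $t\ge0\ge t'$. The radial points form exactly the set
$$\mathcal Q(\Sigma\times\Sigma)\cup\mathcal E_+(\Sigma\times M)\cup\mathcal E_-(\Sigma\times M).$$

**Step 2: a global bound.** Insert tangential cutoffs into (12), using (T1). Then $r$ and $r'$ range over intervals of length $O(1/h)$, and $\|a_h\|_{HS}=O(h^{-(d-1)/2})$. Hence $R^+$ is $O(h^{-(d+1)/2})$ at every point.

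**Step 3: non-radial points.** Suppose $K$ has a smooth kernel and $a_h$ is microsupported off the zero section. By Lemma 2, $a_hU(r,0)K$ is negligible for $|r|\lesssim1/h$. Together with the supports in $r$ of $\Gamma_\pm^*$, this shows that the last four terms of (12) are negligible at non-radial points.

The kernel of $\Theta G\Theta'$ is
$$i\,\alpha(hr)\alpha'(hr')1_{r>r'}\,a_hU(r,r')a_h' .$$
It vanishes for small cutoffs if $t<t'$.

If $t\ge t'$ and $z$ is not radial, then $k\ne0$, or $k'\ne0$, or $0\notin[t',t]$. So Lemma 2 applies to $a_h$ or to $a_h'$. Their microsupports can be chosen disjoint unless $x,y\ne0$ and $(k,\xi)=(k',\eta)$, and in that case $z\in\Lambda$. Thus $R^+$ is negligible at every non-radial point outside $\Delta\cup\Lambda$.

**Step 4: the lower bound on $\Lambda$.** The non-radial points of $\Lambda$ with $t>t'$ and $t,t'\ne0$ are dense in $\Lambda$. At such a point only $EGE^*$ contributes to (12).

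Take $a_h'=a_h$. By Lemma 2,
$$\|a_hUa_h\|_{HS}=\|a_h\,(Ua_hU^*)\|_{HS}\gtrsim h^{-(d-1)/2}.$$
Differentiating the kernel in $r$ or $r'$ produces a factor $h$, $B(r)$ or $B(r')$, and each has norm $o(1)$. So (18) holds with $\sigma=(d+1)/2$.

Wave front sets are closed, so Steps 1, 3 and 4 prove **Theorem A**. ∎

### 5.3 Radial points

Assume (D). Radial points in $\Lambda$ are already settled by Steps 2 and 4, so we consider the others.

**Step 5: the case $t>0>t'$.** Here $\xi,\eta\in\Sigma$, and either $\xi\ne\eta$ or $d=1$. For $r>0>r'$, the kernels of $G$ and $i\Gamma_+^*\Gamma_-$ agree. By (12), $R^+-iE\Gamma_+^*\tilde S\Gamma_-E^*$ is therefore negligible at $z$. By (17), the kernel to be estimated is
$$
\begin{aligned}
K_h(r,r')&=\alpha(hr)\alpha'(hr')\,a_hU(r,0)\tilde SU(0,r')a_h'\\
&=\alpha(hr)\alpha'(hr')\,a_h\Omega_+(r)S\,\Omega_-(r')^*a_h' .
\end{aligned}
$$
Let $\chi_1,\chi_2$ be cutoffs on $\Sigma$ near $\xi,\eta$, equal to $1$ near the base projections of the microsupports of $a_h,a_h'$. Since $\tilde S-1$ is Hilbert–Schmidt, Lemma 3 gives

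$$
\|\chi_1U(r,0)\tilde SU(0,r')\chi_2\|_{HS}=O(1).\tag{19}
$$

For $d=1$ this is trivial, since $\Sigma$ is finite. So $R^+$ is $O(h^{-1})$ at $z$.

Suppose $(\xi,\eta)\notin\operatorname{supp}S$. Choose $\chi_1,\chi_2$ small, and slightly larger cutoffs $\chi,\chi'$ with $\chi S\chi'=0$. Then $S=(1-\chi)S+\chi S(1-\chi')$. By (6), $R^+$ is negligible at $z$.

Suppose $(\xi,\eta)\in\operatorname{supp}S$. Choose $g$ supported near $\eta$ and $\chi$ supported near $\xi$, with $\chi Sg\ne0$. Take $a|_{k=0}=\chi$, and let the symbol of $a_h'$ equal $1$ on $\{0\}\times\operatorname{supp}g$. By (7),
$$\big\|a_h\Omega_+(r)S\,\Omega_-(r')^*a_h'\;\Omega_-(r')g\big\|\to\|\chi Sg\|>0.$$
Hence $\|K_h\|\gtrsim h^{-1}$. The derivative bound in (18) follows from (19) and $\|B(r)\|\to0$, because $a_hB(r)(1-\chi_1)$ and $(1-\chi_2)B(r')a_h'$ are negligible. So $R^+$ is $\gtrsim h^{-1}$ at $z$.

**Step 6: the case $t>0$, $y=0$.** Here $\xi\in\Sigma$ and $\eta\in M\setminus\{\xi\}$. In (14), the term $EG_1E^*$ is negligible at $z$, by (T1) and the support of $G_1$. The terms $Q\zeta$ and $K_6$ are also negligible. So only $i\sqrt{2\pi}\,E\Gamma_+^*W_+F^+$ contributes.

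Let $\chi\in C^\infty(\Sigma)$ and $\psi\in C_c^\infty(M)$ be small cutoffs, equal to $1$ near $\xi$ and $\eta$. For testers close enough to $z$, (T1) and (6) give

$$
\|A_1R^+A_2\|_{HS}\lesssim h^{-1/2}\|\chi F^+\psi A_2\|_{HS}+O(h^\infty).\tag{20}
$$

We draw three upper bounds from (20), and then prove a lower bound.

*(a) Suppose $(\xi,\eta)\notin\operatorname{supp}F^+$.* Then $\chi F^+\psi=0$, so $R^+$ is negligible at $z$.

*(b) Suppose $\eta\notin\Sigma$.* The adjoint of (E) gives $\psi=PQ_\psi^*+T_\psi^*$. By (8), $F^+\psi=F^+T_\psi^*$, which is Hilbert–Schmidt. So $R^+$ is $O(h^{-1/2})$ at $z$.

*(c) Suppose $\eta\in\Sigma$.* Choose $\chi'\in C^\infty(\Sigma)$ supported near $\eta$, away from $\operatorname{supp}\chi$, such that $(1-\chi')E^*\psi$ is smoothing. By (13), modulo a Hilbert–Schmidt operator, $\sqrt{2\pi}\,\chi F^+\psi$ is the map
$$
f\mapsto\int\Xi(r)(E^*\psi f)(r)\,dr,\qquad
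\Xi(r)=\begin{cases}\chi\Omega_+(r)^*\chi',&r>0,\\ \chi W_+^*\tilde SU(0,r)\chi'=\chi S\Omega_-(r)^*\chi',&r<0.\end{cases}
$$
By (6), and since $\tilde S-1$ is Hilbert–Schmidt, $\|\Xi(r)\|_{HS}$ is bounded. By (T1), the factor $A_2$ restricts the integral to $|r|\lesssim1/h$. So $R^+$ is $O(h^{-1})$ at $z$.

If moreover $(\xi,\eta)\notin\operatorname{supp}S$, then for small cutoffs (6) shows that $\|\Xi(r)\|_{HS}$ decays rapidly at both ends. In that case $\chi F^+\psi$ is Hilbert–Schmidt, and $R^+$ is $O(h^{-1/2})$ at $z$.

*(d) Suppose $(\xi,\eta)\in\operatorname{supp}F^+$.* Choose $f\in C_c^\infty$ supported near $\eta$ with $\chi F^+f\ne0$. Take $A_2$ microlocally equal to $1$ near $\{0\}\times\operatorname{supp}f$, so that $A_2f=f+O(h^\infty)$. Take $A_1=\kappa\Theta A$ with $a|_{k=0}=\chi$. Then
$$A_1R^+A_2f=i\sqrt{2\pi}\,\kappa w_h+O(h^\infty),\qquad w_h(r)=\alpha(hr)a_h\Omega_+(r)F^+f .$$
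By (7), $\|w_h\|\gtrsim h^{-1/2}$. Also $\|\partial_rw_h\|=o(h^{-1/2})$. By (T2), $R^+$ is $\gtrsim h^{-1/2}$ at $z$.

**Step 7: the case $x=0$, $t'<0$.** Replace $(H,p_0,\lambda)$ by $(-H,-p_0,-\lambda)$. This preserves the hypotheses and replaces $v,R^+,F^+,S$ by $-v,-R^-,F^-,S^*$. Apply Step 6 and take adjoints.

**Conclusion.** Steps 1, 4, 5, 6(d) and 7 show that a dense subset of each component in Theorem B lies in $\mathrm{WF}'_s(R^+)$ when $s$ is its threshold. Since $\mathrm{WF}'_s$ is closed, the whole component does.

Conversely, let $-\sigma$ be the least threshold among the components containing $z$. The upper bounds show that $R^+$ is $O(h^{-\sigma})$ at $z$. If no component contains $z$, they show that $R^+$ is negligible at $z$. This proves **Theorem B(ii) and (iii)**. ∎

## 6. Proof of Corollary C

(a) By Theorem B, it suffices to show that $\operatorname{supp}F^+\not\subset\Sigma\times\Sigma$. Suppose otherwise, and let $0\ne g\in L^2(\Sigma)$. Then $u=(F^+)^*g\in H^{-1}(\mathbb R^d)$ is supported in $\Sigma$. It is non-zero because $F^+$ has dense range, and $Pu=0$ by (8).

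For $f\in C_c^\infty$, the function $(p_0-\lambda)f$ is an $H^1$ limit of test functions vanishing near $\Sigma$. Hence $(p_0-\lambda)u=0$, and so $Vu=0$. In position space, $u$ is a non-zero real-analytic function, since its Fourier transform has compact support. Therefore $V\equiv0$, a contradiction. The same argument applies to $F^-$.

(b) For $V\in C_c^\infty$, the resolvent identity shows that $F^\pm f=((1-VR^\pm)f)|_\Sigma$ satisfies (2). In momentum space, $\mathcal T=V-VR^+V$ has a real-analytic kernel. For $\eta\notin\Sigma$, the kernel of $F^+$ is
$$-\frac{\mathcal T(\xi,\eta)}{p_0(\eta)-\lambda}.$$
By (a), $\mathcal T$ does not vanish identically on the connected analytic manifold $\Sigma\times\mathbb R^d$. So $\operatorname{supp}F^+=\Sigma\times\mathbb R^d$, and likewise for $F^-$.

With this choice of $F^\pm$, $S$ is the usual scattering matrix $1-2\pi i\,\mathcal T|_{\Sigma\times\Sigma}$. For $d\ge3$, the scattering matrix at one positive energy determines a real potential in $C_c^\infty$ (Novikov [No]). Hence $S\ne1$, and analyticity gives $\operatorname{supp}S=\Sigma\times\Sigma$. Now apply Theorem B. ∎

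**Remark.** The supports in Theorem B can be proper subsets even when $V\ne0$. For $d=2$, Grinevich and Novikov [GN] constructed non-zero real Schwartz potentials with $S=1$ at a fixed energy. For these, $\mathcal Q(\operatorname{supp}S)\subset\Lambda$, while the half-shell components persist by Corollary C(a). So neither side of (1) contains the other.
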